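\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[width=6.2in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bx}{\mathbf x}
\newcommand{\cn}{\mathcal N}
\newcommand{\cl}{\mathcal L}
\newcommand{\dha}{\hat\delta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\yti}{\tilde y}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp thresholds for rough heat equations]{Non-linear rough heat equations:\\ sharp thresholds for well-posedness and blow-up}
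\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article deals with the system $dy_t=\Delta y_t\,dt+\sum_i\si_i(\cdot,y_t)\,dx^i_t$ on $\R^n$, where $y$ is $\R^m$-valued, $y_0$ is bounded and $x$ is a $\ga$-H\"older rough path with $0<\ga\le 1/2$. We prove local well-posedness for bounded coefficients that have more than $1/\ga$ derivatives in the unknown and are $\beta$-H\"older in space with $\beta>1-2\ga$. For $\ga<1/2$, continuity with respect to $x$ fails at $\beta=1-2\ga$. The solution is global if $m=1$ or $\ga\ge1/4$. In every other case, we construct smooth bounded vector fields and a rough path for which it blows up in finite time.
\end{abstract}

\maketitle

\section{Introduction}

Rough paths theory \cite{Ly,Gu,Da,FV} gives a deterministic meaning to the differential system $dz_t=\sum_i\si_i(z_t)\,dx^i_t$ when $x$ is only $\ga$-H\"older and comes with its iterated integrals. Whatever the value of $\ga$ and the dimension of $z$, vector fields with more than $1/\ga$ bounded derivatives produce a unique global solution, which is a locally Lipschitz function of the data. It is natural to ask how much of this remains true for the parabolic system
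\begin{equation}\label{eq}
dy_t(\xi)=\Delta y_t(\xi)\,dt+\sum_{i=1}^N\si_i(\xi,y_t(\xi))\,dx^i_t,\qquad y_0=\psi,
\end{equation}
where $t\in[0,T]$, $\xi\in\R^n$ and $y_t(\xi)\in\R^m$.

\smallskip

Three lines of research bear on this question.
\begin{itemize}
\item The first one combines semigroups and rough paths \cite{GT}. Deya, Gubinelli and Tindel \cite{DGT} solved \eqref{eq} locally in time for $m=1$ and $\ga>1/3$, with coefficients of class $C^3_b$ in the unknown, differentiable and compactly supported in $\xi$. They also outlined the case $\ga>1/4$. Deya \cite{De} then obtained global solutions on a bounded domain, for $\ga>1/3$, coefficients independent of $\xi$ and regular initial data. Abstract versions of the method can be found in \cite{GH,GHN,HN}, and the recent paper \cite{VF} treats $\ga>1/4$ up to an explosion time.
\item The second one removes the noise by composition with the rough flow. In this way Diehl and Friz \cite{DF} obtained global solutions for $m=1$ and every $\ga$, provided $\si_i$ has more than $1/\ga+2$ derivatives in both variables. Liang and Tang \cite{LT} extended the method to systems, under a smallness condition or when the noise acts on each component separately.
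\item The third one regards \eqref{eq} as a generalized parabolic Anderson model. After partial results \cite{CFW,SZZ}, Esquivel and Schwarzfischer \cite{ES} proved global bounds on the torus in the whole subcritical regime; see also \cite{SS}. Their noise may be much more singular in space than ours. On the other hand, they start from a model in the sense of regularity structures, their nonlinearity is smooth, and their equation is scalar.
\end{itemize}

The present article returns to the setting of \cite{DGT}, in which the only information on the noise is the rough path above $x$, and answers two questions that, to our knowledge, these works leave open. The first is how regular in space the coefficients must be. The second is when solutions of systems, for which there is no maximum principle, are global. Let us comment on the method before stating the results.

\smallskip\noindent\textbf{(a)}
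We define solutions through an Euler expansion, as in \cite{Da,De}, and measure the remainder in the dual of $W^{1,1}$. The use of negative norms together with a mollification at a time-dependent scale is familiar from the theory of unbounded rough drivers \cite{BG}. Here one negative derivative is enough for all values of $\ga$, and no higher order operator-valued integrals have to be built.

\smallskip\noindent\textbf{(b)}
Both thresholds come from one mechanism, which we first describe heuristically. A Fourier mode of frequency $q$ forgets its past after a time $q^{-2}$. A coefficient which oscillates at this frequency with amplitude $a$ thus excites the mode up to size $aq^{-2\ga}$. Interacting again with the coefficient, the mode creates a drift of size
\begin{equation}\label{drift}
a^2q^{2-4\ga},
\end{equation}
which the iterated integrals of $x$ do not record. A related effect of damping appears in \cite{FGL}. For $\beta$-H\"older coefficients we have $a=q^{-\beta}$, and \eqref{drift} is summable over dyadic frequencies exactly when $\beta>1-2\ga$.

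\smallskip\noindent\textbf{(c)}
Even if $\si$ is smooth, $\si(y)$ oscillates at frequency $q=\|\nabla y\|_\infty$ with $a\approx1$. The drift \eqref{drift} is then a superlinear function of the gradient exactly when $\ga<1/4$. For $m=1$ the maximum principle makes this harmless, and at that point we use the argument of \cite{ES}. For $m\ge2$ it can be turned into an explosion.

\smallskip

Our main results are the following. Solutions are understood in the sense of Definition \ref{def-sol}. They are the classical ones when $x$ is smooth, and limits of classical solutions in general.

\begin{theorem}\label{main}
Let $0<\ga\le1/2$, $T>0$ and $\psi\in L^\infty(\R^n;\R^m)$. Assume that:

\noindent(i) $\bx$ is a $\ga$-H\"older rough path on $[0,T]$, in the sense of Hypothesis \ref{hyp-x}.

\noindent(ii) The $\si_i$ are of class $C^\rho_b$ in the unknown and $\beta$-H\"older in $\xi$, in the sense of Hypothesis \ref{hyp-s}, with
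$$\rho>1/\ga\qquad\text{and}\qquad\beta>1-2\ga.$$

Then \eqref{eq} has a unique solution on an interval $[0,T_0]$, where $T_0>0$ is uniform over bounded sets of data $(\psi,\bx)$. If $m=1$ or $\ga\ge1/4$, one can take $T_0=T$. Moreover, on bounded sets of data,
\begin{equation}\label{lip}
\sup_{0<t\le T_0}\Big\{\|y_t-\yti_t\|_\infty+\sqrt t\,\|\nabla(y_t-\yti_t)\|_\infty\Big\}\le C\big\{\|\psi-\tilde\psi\|_\infty+\|\bx-\tilde\bx\|_\ga\big\}.
\end{equation}
\end{theorem}

Neither the condition on $\beta$ nor the condition for global existence can be relaxed.

\begin{theorem}\label{thm-beta}
Let $0<\ga<1/2$, $\beta=1-2\ga$, $m=N=1$ and $\psi=1$. There are a coefficient $\si(\xi,z)=g(\xi)\chi(z)$, with $g\in C^\beta_b$ and $\chi\in C_c^\infty$, and smooth paths $x^J$ whose lifts tend to $0$ as $\ga$-H\"older rough paths, such that the classical solutions $y^J$ of \eqref{eq} satisfy
$$\liminf_{J\to\infty}\ \sup_{t\le T}\|y^J_t-1\|_\infty\ge1/2\qquad\text{for every }T>0.$$
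\end{theorem}

\begin{theorem}\label{thm-blow}
Let $m\ge2$, $0<\ga<1/4$ and $T>0$. There are vector fields $\si_1,\dots,\si_7\in C_b^\infty(\R^m;\R^m)$ independent of $\xi$, a $\ga$-H\"older rough path $\bx$, a smooth periodic initial condition and a time $T^*<T$ such that the solution of \eqref{eq} exists on $[0,T^*)$ and $\|y_t\|_\infty\to\infty$ as $t\uparrow T^*$.
\end{theorem}

Thus bounded smooth coefficients guarantee global existence \emph{if and only if} $m=1$ or $\ga\ge1/4$. The condition $\rho>1/\ga$ is the usual one for ordinary rough systems, which are the spatially constant case of \eqref{eq}. For these, and for $1/3<\ga<1/2$, Davie \cite{Da} showed that uniqueness may fail when $\rho<1/\ga$. We do not treat the borderline case $\rho=1/\ga$.

\smallskip

The paper is organized as follows. Section \ref{sec-frame} sets up the framework and the notion of solution. Local well-posedness is proved in Section \ref{sec-local} and global existence in Section \ref{sec-global}. Section \ref{sec-opt} contains the proofs of Theorems \ref{thm-beta} and \ref{thm-blow}, and Section \ref{sec-app} an application to fractional noises.

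\section{Increments associated to the heat semigroup}\label{sec-frame}

This section collects our assumptions, the definition of a solution and three elementary tools.

\subsection{Framework}

Fix $\ga\in(0,1/2]$ and set $L=\lfloor1/\ga\rfloor\ge2$. We denote by $v,w$ words in the letters $1,\dots,N$, and by $|w|$ the length of $w$. Throughout, $s<t$ and $\tau=t-s$. Repeated letters $i$ are summed.

\begin{hypothesis}\label{hyp-x}
The family $\bx=(x^w_{ts})_{|w|\le L}$ satisfies $x^\emptyset=1$, Chen's relation $x^w_{ts}=\sum_{w=w'w''}x^{w'}_{us}x^{w''}_{tu}$ for $s\le u\le t$, and
$$\|\bx\|_\ga:=\max_{1\le|w|\le L}\ \sup_{s<t}\ \tau^{-|w|\ga}|x^w_{ts}|<\infty.$$
If $L\ge3$, we also assume that $\bx$ is weakly geometric: for $|v|+|w|\le L$, the product $x^v_{ts}x^w_{ts}$ is the sum of the $x^{w'}_{ts}$ over all shuffles $w'$ of $v$ and $w$.
\end{hypothesis}

For $\ga>1/3$ this is the assumption of \cite{DGT}. The canonical lift of a Lipschitz path is $x^{i_1\dots i_k}_{ts}=\int_{s<r_1<\dots<r_k<t}dx^{i_1}_{r_1}\cdots dx^{i_k}_{r_k}$. We write $D$ for the derivative with respect to $z\in\R^m$ and $\nabla$ for the derivative with respect to $\xi$.

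\begin{hypothesis}\label{hyp-s}
There are $\nu,\beta\in(0,1]$, with $\rho:=L+\nu>1/\ga$ and $\beta>1-2\ga$, such that for all $i$ and $0\le k\le L$,
$$|D^k\si_i(\xi,z)|\le C_\si,\qquad|D^k\si_i(\xi,z)-D^k\si_i(\xi',z')|\le C_\si\big(|\xi-\xi'|^\beta+|z-z'|^\nu\big).$$
\end{hypothesis}

Both hypotheses remain true, with the same $L$, if $\ga$ is slightly decreased.

\begin{notation}
We assume that the rough paths under consideration have norm at most $A$. In Sections \ref{sec-frame}--\ref{sec-global}, constants may depend on $A$, $C_\si$, the dimensions and the exponents without further mention, and $a\lesssim b$ means $a\le Cb$. We write $S_t=e^{t\Delta}$, and $F(f)$ for the function $\xi\mapsto F(\xi,f(\xi))$. The supremum norm is denoted by $\|f\|$, and
\begin{gather*}
\|f\|_{(h)}=\|f\|+\sqrt h\,\|\nabla f\|,\qquad\omega_\tau(f)=\sup\{|f(a)-f(a')|:\ |a-a'|\le\sqrt\tau\},\\
\|f\|_{-1}=\sup\{|\langle f,\varphi\rangle|:\ \varphi\in C_c^\infty(\R^n),\ \|\varphi\|_{L^1}+\|\nabla\varphi\|_{L^1}\le1\}.
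\end{gather*}
We use $\omega_\tau$ for functions on $\R^n$ and for functions on $\R^n\times\R^m$.
\end{notation}

The form of the heat kernel gives, for $0<\tau\le1$,
\begin{gather}
\|\nabla^kS_\tau f\|\lesssim\tau^{-k/2}\min\{\|f\|,\ \tau^{-1/2}\|f\|_{-1}\}\qquad(k\ge0),\label{h1}\\
\|f-S_\tau f\|+\tau^{k/2}\|\nabla^kS_\tau f\|\lesssim\omega_\tau(f)\qquad(k\ge1).\label{h2}
\end{gather}
Integrating \eqref{h1} in time for the first bound, we also have
\begin{equation}\label{h3}
\|f-S_\tau f\|\lesssim\sqrt\tau\,\|\Delta f\|_{-1},\qquad\|\Delta f\|_{-1}\lesssim\|\nabla f\|,\qquad\|f\|_{-1}\le\|f\|.
\end{equation}

Let $\ell=\lfloor1/(2\ga)\rfloor\ge1$, so that $\ell+1\le L$. Since $\rho-\ell-1>\frac1{2\ga}-1\ge1-2\ga$, the exponent $\beta_0=\min(\beta,\rho-\ell-1)$ is larger than $1-2\ga$. Therefore
\begin{equation}\label{mu}
\mu:=\min\Big\{\ga+\frac{1+\beta_0}2,\ \ (\ell+1)\ga+\frac12,\ \ \rho\ga\Big\}>1 .
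\end{equation}
For $0<\tau\le1$ we introduce three norms adapted to the scale $\sqrt\tau$:
\begin{gather*}
|f|_\tau=\|f\|+\tau^{-1/2}\omega_\tau(f),\qquad\langle f\rangle_\tau=\tau^{1-\mu}|f|_\tau,\qquad
[f]_\tau=\tau^{-1/2}\|f\|+\tau^{-1}\|f\|_{-1}.
\end{gather*}
Note that $|f|_\tau\le\|f\|_{(1)}$ and $|f|_\tau\le3[f]_\tau$.

\begin{lemma}\label{lem-prod}
Let $0<\tau\le1$ and let all functions below be continuous and bounded.
\begin{enumerate}
\item One has $\|gf\|_{-1}\lesssim\tau^\mu\langle g\rangle_\tau[f]_\tau$.
\item If $\omega_\tau(f),\omega_\tau(\tilde f)\le M\sqrt\tau$, then, with constants depending on $M$,
$$\langle F(f)\rangle_\tau\lesssim\langle F\rangle_\tau,\qquad\langle F(f)-F(\tilde f)\rangle_\tau\lesssim\langle DF\rangle_\tau\,|f-\tilde f|_\tau .$$
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{h2}, $\|(g-S_\tau g)f\|\lesssim\omega_\tau(g)\|f\|$. By duality and \eqref{h2},
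$$\|(S_\tau g)f\|_{-1}\lesssim\|S_\tau g\|_{(1)}\|f\|_{-1}\lesssim|g|_\tau\|f\|_{-1}.$$
Both quantities are $\lesssim\tau|g|_\tau[f]_\tau$, which proves (1). In (2), cutting a segment into pieces of length at most $\sqrt\tau$ shows that $\omega_\tau(F(f))\le(2+M)\omega_\tau(F)$. This gives the first bound. For the second one, write $F(f)-F(\tilde f)=\int_0^1DF(\tilde f+\la(f-\tilde f))\,d\la\,(f-\tilde f)$ and use $\langle gf\rangle_\tau\le\langle g\rangle_\tau|f|_\tau$.
\end{proof}

\subsection{Notion of solution}

Let $V_if=Df\,\si_i$ and $V_{i_1\dots i_k}=V_{i_1}\cdots V_{i_k}$, and let $\si_w$ be the image of the map $z\mapsto z$ under $V_w$. Uniformly in $\xi$, the function $\si_w(\xi,\cdot)$ has $L+1-|w|$ bounded derivatives, the last of which is $\nu$-H\"older. The Euler expansion of the noise term and the associated remainder are
$$\phi_{ts}=\sum_{1\le|w|\le L}x^w_{ts}\,\si_w,\qquad R_{ts}=y_t-y_s-\int_s^t\Delta y_r\,dr-\phi_{ts}(y_s).$$

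\begin{definition}\label{def-sol}
A solution of \eqref{eq} on $[0,T]$ is a continuous map $y:(0,T]\to C_b(\R^n;\R^m)$ such that:
\begin{itemize}
\item $\cn[y]:=\sup_{0<t\le T}\|y_t\|_{(t)}$ is finite, and $\|y_t-S_t\psi\|\to0$ as $t\to0$;
\item $\|R_{ts}\|_{-1}=o(t-s)$, uniformly on compact subintervals of $(0,T]$.
\end{itemize}
\end{definition}

If $y$ is a solution and $0<a<T$, then $y_{a+\cdot}$ is a solution for the shifted rough path, with initial condition $y_a$. We call this \emph{restarting} at time $a$.

\smallskip

Let us say that $\bx$ is \emph{regular} if $x^w_{ts}=\int_s^tb^w_r\,dr+O(\tau^2)$ for some bounded functions $b^w$. The canonical lift of a Lipschitz path is regular, with $b^i=\dot x^i$ and $b^w=0$ for $|w|\ge2$. For a regular path, the equation
$$\partial_ty=\Delta y+\sum_wb^w_t\,\si_w(y),\qquad y_0=\psi,$$
has a bounded nonlinearity which is Lipschitz in $z$. It thus has a unique global mild solution, which we call the \emph{classical solution}. It is standard that $t\mapsto y_t-S_t\psi$ is continuous from $[0,T]$ to $C^1_b$ and vanishes at $0$, and that $y$ is nondecreasing in $\psi$ when $m=1$. Since
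$$R_{ts}=\sum_w\int_s^tb^w_r\big(\si_w(y_r)-\si_w(y_s)\big)dr+O(\tau^2),$$
the classical solution is a solution in the sense of Definition \ref{def-sol}.

\begin{lemma}\label{lem-approx}
Under Hypothesis \ref{hyp-x}, there are regular paths $\bx^k$, satisfying the same hypothesis, such that $\sup_k\|\bx^k\|_\ga$ is bounded in terms of $\|\bx\|_\ga$ and $\|\bx^k-\bx\|_{\ga'}\to0$ for all $\ga'<\ga$.
\end{lemma}

\begin{proof}
By \cite[Section 8.2]{FV}, a weakly geometric $\ga$-H\"older rough path is a uniform limit of canonical lifts of Lipschitz paths, with $\ga$-H\"older norms bounded in terms of $\|\bx\|_\ga$. Interpolation gives the convergence for $\ga'<\ga$. If $L=2$ and $\bx$ is not weakly geometric, Chen's relation shows that $\frac12(x^{ij}_{ts}+x^{ji}_{ts}-x^i_{ts}x^j_{ts})$ is the increment of a $2\ga$-H\"older path $B^{ij}$. Subtracting this increment from $x^{ij}_{ts}$ leaves a weakly geometric path. We approximate the latter as before, and add back the increments of a piecewise linear interpolation of $B$.
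\end{proof}

\subsection{Sewing and convolution}

The next lemma is the dyadic form of the sewing argument of \cite{Gu,Da}.

\begin{lemma}\label{lem-sew}
Suppose that $\|R_{ts}\|_{-1}=o(\tau)$ uniformly on an interval, and that $\|R_{ts}-R_{tu}-R_{us}\|_{-1}\le M\tau^\mu$ whenever $\tau\le\theta$ and $u=(s+t)/2$. Then $\|R_{ts}\|_{-1}\lesssim M\tau^\mu$ for $\tau\le\theta$.
\end{lemma}

\begin{proof}
After $k$ bisections, $\|R_{ts}\|_{-1}\le2^k\,o(2^{-k}\tau)+M\tau^\mu\sum_{j<k}2^{j(1-\mu)}$. Let $k\to\infty$.
\end{proof}

From \cite{GT,DGT} we borrow the twisted increment and the first order operator
$$\dha y_{ts}=y_t-S_{t-s}y_s,\qquad X^i_{ts}=x^i_{ts}S_{t-s}-\int_s^tx^i_{tr}\,\Delta S_{t-r}\,dr .$$
By \eqref{h1} and a direct computation,
\begin{equation}\label{Xprop}
\|X^i_{ts}f\|\lesssim\tau^\ga\|f\|,\qquad X^i_{ts}=X^i_{tu}+S_{t-u}X^i_{us}.
\end{equation}

\begin{lemma}\label{lem-duh}
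Let $y\in C([s,t];C_b)$ with $t-s\le1$, and let $Z_{tr}=y_t-y_r-\int_r^t\Delta y_{r'}\,dr'$. Then
\begin{equation}\label{duh}
\dha y_{ts}=S_{t-s}Z_{ts}-\int_s^t\Delta S_{t-r}Z_{tr}\,dr .
\end{equation}
If $Z_{tr}=G_r+H_r$ with $\langle G_r\rangle_{t-r}+(t-r)^{-\mu}\|H_r\|_{-1}\le M$ for $s\le r<t$, then $\|\dha y_{ts}\|_{(1)}\lesssim M$.
\end{lemma}

\begin{proof}
As a distribution-valued map, $r\mapsto S_{t-r}(y_r+Z_{tr})$ has derivative $-\Delta S_{t-r}Z_{tr}$, whence \eqref{duh}. By \eqref{h1} and \eqref{h2}, we have $\|S_{t-s}Z_{ts}\|_{(1)}\lesssim M$ and $\|\Delta S_{t-r}Z_{tr}\|_{(1)}\lesssim M(t-r)^{\mu-2}$. The last bound is integrable because $\mu>1$.
\end{proof}

\section{Rough case of arbitrary order}\label{sec-local}

\subsection{Heuristic considerations}

Set
$$E_{ts}=y_t-y_s-\phi_{ts}(y_s)=\int_s^t\Delta y_r\,dr+R_{ts}.$$
This is the amount by which $y$ fails to solve, at each point $\xi$, the ordinary rough equation. If $y$ is Lipschitz in space, we expect $E_{ts}$ to be of order $\tau^{1/2}$ in $L^\infty$ and of order $\tau$ in the norm $\|\cdot\|_{-1}$. The main term in the sewing argument is the product of $E$ with $D\phi$, which is a $\beta$-H\"older function of size $\tau^\ga$. By Lemma \ref{lem-prod} this product is of order $\tau^{\ga+(1+\beta)/2}$, and the exponent exceeds $1$ when $\beta>1-2\ga$. We will carry out this argument on a unit time interval with a small noise, and then rescale.

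\subsection{The Euler expansion}

Let $I$ be a compact interval of length at most $1$. Let $\bx,\tilde\bx$ satisfy Hypothesis \ref{hyp-x} on $I$ and, for some $\eta\in(0,1]$ and $d\ge0$,
\begin{equation}\label{small}
|x^w_{ts}|,\ |\tilde x^w_{ts}|\le A(\eta\tau^\ga)^{|w|},\qquad|x^w_{ts}-\tilde x^w_{ts}|\le d\,(\eta\tau^\ga)^{|w|}\qquad(1\le|w|\le L).
\end{equation}
Objects built from $\tilde\bx$ carry a tilde. For $s<u<t$ in $I$, set
$$\Gamma_{tus}(\xi,z)=\phi_{ts}(\xi,z)-\phi_{us}(\xi,z)-\phi_{tu}\big(\xi,z+\phi_{us}(\xi,z)\big).$$

\begin{lemma}\label{lem-germ}
There is a decomposition $\phi_{ts}=\phi^1_{ts}+\phi^2_{ts}$ such that
\begin{equation}\label{germ1}
\sum_{k\le2}\langle D^k\phi^1_{ts}\rangle_\tau+\tau^{-\mu}\sum_{k\le1}\|D^k\phi^2_{ts}\|\lesssim\eta .
\end{equation}
The same bound holds for $\phi^1-\tilde\phi^1$ and $\phi^2-\tilde\phi^2$, with $\eta d$ on the right. Moreover,
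\begin{equation}\label{germ2}
\|\Gamma_{tus}\|+\|D\Gamma_{tus}\|\lesssim\eta^2\tau^\mu,\qquad\|\Gamma_{tus}-\tilde\Gamma_{tus}\|\lesssim\eta d\,\tau^\mu .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The decomposition.} Let first $|w|\le\ell$ and $k\le2$. Then $D^k\si_w$ is a polynomial in derivatives of the $\si_i$ of order at most $\ell+1\le L$, so it is bounded and $\beta_0$-H\"older in $(\xi,z)$. Since $\mu-1\le\ga+(\beta_0-1)/2\le\ga$, we get $\langle x^w_{ts}D^k\si_w\rangle_\tau\lesssim\eta$. We put these terms in $\phi^1$.

Let now $|w|>\ell$. Then $D\si_w$ is H\"older in $z$ with exponent $\nu_w=\min(1,\rho-|w|)$, and \eqref{mu} together with $\ga\le1/2$ gives $|w|\ga+\nu_w/2\ge\mu$. Let $\si^\tau_w$ be the mollification of $\si_w$ in $z$ at scale $\sqrt\tau$. We have
$$\|D^k(\si_w-\si_w^\tau)\|\lesssim\tau^{\nu_w/2}\quad(k\le1),\qquad\|D^k\si^\tau_w\|\lesssim\tau^{(\nu_w-1)/2}\quad(k\le2).$$
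We put $x^w_{ts}\si^\tau_w$ in $\phi^1$ and $x^w_{ts}(\si_w-\si^\tau_w)$ in $\phi^2$. As $\langle F\rangle_\tau\le3\tau^{1/2-\mu}\|F\|$, this proves \eqref{germ1}. The decomposition is linear in $\bx$, whence the bound on differences.

\smallskip\noindent\emph{The term $\Gamma$.} This is the classical computation behind the Euler scheme \cite{Da,FV}. Fix $\xi$, and write $\ep=\eta\tau^\ga$ and $\phi=\phi_{us}(z)$. By Chen's relation, $\Gamma_{tus}=-\sum_{1\le|w|\le L}x^w_{tu}U_w$, where, with $f=\si_w$ and $j=L-|w|$,
$$U_w(z)=f(z+\phi)-\sum_{|v|\le j}x^v_{us}V_vf(z).$$
By Leibniz's rule and induction on $|v|\ge1$,
$$V_vf=\sum_{k\ge1}\frac1{k!}\sum_{w_1,\dots,w_k}c(v;w_1,\dots,w_k)\,D^kf(\si_{w_1},\dots,\si_{w_k}),$$
where $c$ counts the shuffles of the nonempty words $w_1,\dots,w_k$ which are equal to $v$. Give weight $\sum_l|w_l|$ to the monomial $x^{w_1}_{us}\cdots x^{w_k}_{us}$. The shuffle relations then show that $\sum_{|v|\le j}x^v_{us}V_vf$ is the part of weight at most $j$ of the Taylor polynomial $\sum_{k\le j}D^kf(z)\phi^{\otimes k}/k!$. If $L=2$, then $j\le1$ and no shuffle relation is used.

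Hence $U_w=P+Q(z,\phi)$. Here $P$ is a sum of monomials of weight at least $j+1$, whose coefficients are bounded with bounded first derivatives, and $Q(z,a)=f(z+a)-\sum_{k\le j}D^kf(z)a^{\otimes k}/k!$. Since $D^{j+1}f$ is bounded and $\nu$-H\"older,
$$|Q|\lesssim|a|^{j+1},\qquad|\partial_zQ|\lesssim|a|^{j+\nu},\qquad|\partial_aQ|\lesssim|a|^j .$$
Now $|\phi|+|D\phi|\lesssim\ep$ and $|\phi-\tilde\phi|\lesssim d\ep$. It follows that $|U_w|+|DU_w|\lesssim\ep^{j+\nu}$ and $|U_w-\tilde U_w|\lesssim d\ep^{j+1}$. The left-hand sides in \eqref{germ2} are thus $\lesssim\ep^\rho$ and $\lesssim d\ep^\rho$ respectively, and $\ep^\rho\le\eta^2\tau^\mu$.
\end{proof}

\subsection{Estimates at a fixed scale}

\begin{proposition}\label{prop-unit}
Assume \eqref{small}. Let $y,\yti\in C(I;C_b)$ satisfy $\|\nabla y_r\|,\|\nabla\yti_r\|\le K$ on $I$, and suppose that $\|R_{ts}\|_{-1}$ and $\|\tilde R_{ts}\|_{-1}$ are $o(\tau)$ uniformly on $I$. Set
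$$e=\eta+\sup_I\|\Delta y_r\|_{-1},\qquad W=d+\sup_I\|y_r-\yti_r\|_{(1)} .$$
There is $\eta_0(K)>0$ such that for $\eta\le\eta_0(K)$, with constants depending on $K$,
\begin{gather}
\|R_{ts}\|_{-1}\lesssim\eta e\,\tau^\mu,\qquad\|\dha y_{ts}\|_{(1)}\lesssim\eta,\qquad\|\dha y_{ts}-X^i_{ts}\si_i(y_s)\|\lesssim\eta e,\label{u1}\\
\|\dha(y-\yti)_{ts}\|_{(1)}\lesssim\eta W.\label{u2}
\end{gather}
\end{proposition}

\begin{proof}
Note that $e\lesssim1$ by \eqref{h3}. Lemmas \ref{lem-prod} and \ref{lem-germ} give
\begin{equation}\label{phiy}
\langle\phi_{ts}(y_s)\rangle_\tau\lesssim\eta,\qquad\langle\phi_{ts}(y_s)-\tilde\phi_{ts}(\yti_s)\rangle_\tau\lesssim\eta W .
\end{equation}

\noindent\emph{Step 1: The increment $E$.} Let $\kappa(\theta)=\sup_{t-s\le\theta}\|R_{ts}\|_{-1}/(t-s)$. Clearly $\|E_{ts}\|_{-1}\le(e+\kappa(\tau))\tau$. Write
$$E_{ts}=S_\tau E_{ts}+(\mathrm{Id}-S_\tau)\big(y_t-y_s-\phi_{ts}(y_s)\big).$$
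By \eqref{h1}--\eqref{h3} and \eqref{phiy}, we get $\|E_{ts}\|\lesssim(e+\kappa(\tau))\sqrt\tau$. Thus
\begin{equation}\label{Ebound}
[E_{ts}]_\tau\lesssim e+\kappa(\tau).
\end{equation}

\noindent\emph{Step 2: The remainder.} Let $u=(s+t)/2$. Since $y_s+\phi_{us}(y_s)=y_u-E_{us}$, we have
\begin{equation}\label{deltaR}
R_{ts}-R_{tu}-R_{us}=-\Gamma_{tus}(y_s)+g\,E_{us}+\big\{\phi^2_{tu}(y_u)-\phi^2_{tu}(y_u-E_{us})\big\},
\end{equation}
with $g=\int_0^1D\phi^1_{tu}(y_u-\la E_{us})\,d\la$. Suppose that $\kappa(\theta)\le e$ and $\tau\le2\theta$. Then $[E_{us}]_{\tau/2}\lesssim e$ by \eqref{Ebound}, so that $\omega_{\tau/2}(y_u-\la E_{us})\lesssim\sqrt\tau$ and $\langle g\rangle_{\tau/2}\lesssim\eta$. By Lemmas \ref{lem-prod} and \ref{lem-germ}, each of the three terms in \eqref{deltaR} is $\lesssim\eta e\tau^\mu$ in the norm $\|\cdot\|_{-1}$. Lemma \ref{lem-sew} yields $\|R_{ts}\|_{-1}\le C\eta e\tau^\mu$ for $\tau\le2\theta$, with $C$ independent of $\theta$ and $\eta$. If $C\eta\le1$, we deduce that $\kappa(2\theta)\le e$.

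By assumption $\kappa(\theta)\le\eta\le e$ for small $\theta$, so by induction $\kappa(\theta)\le e$ for all $\theta$. This proves the first bound in \eqref{u1}, together with $[E_{ts}]_\tau\lesssim e$.

\smallskip\noindent\emph{Step 3: The twisted increments.} The second bound in \eqref{u1} is Lemma \ref{lem-duh}, applied to $Z_{tr}=\phi_{tr}(y_r)+R_{tr}$. Next, $\dha y_{ts}-X^i_{ts}\si_i(y_s)$ is the right-hand side of \eqref{duh} with $Z_{tr}$ replaced by $R_{tr}+G_r$, where
$$G_r=\sum_{|w|\ge2}x^w_{tr}\si_w(y_r)+x^i_{tr}\big(\si_i(y_r)-\si_i(y_s)\big).$$
As $\|y_r-y_s\|\le\|E_{rs}\|+\|\phi_{rs}\|\lesssim e$, we have $\|G_r\|\lesssim\eta e(t-r)^\ga$. By \eqref{h1}, the first term is then $\lesssim\eta e$ and the integrand is $\lesssim\eta e\{(t-r)^{\mu-3/2}+(t-r)^{\ga-1}\}$. The third bound follows.

\smallskip\noindent\emph{Step 4: Differences.} By Step 2, $\bar\kappa=\sup\|R_{ts}-\tilde R_{ts}\|_{-1}/\tau$ is finite, and $[E_{ts}]_\tau,[\tilde E_{ts}]_\tau\lesssim1$. The argument of Step 1, with the second bound in \eqref{phiy}, gives $[E_{ts}-\tilde E_{ts}]_\tau\lesssim W+\bar\kappa$.

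Subtract from \eqref{deltaR} the same identity for $\yti$. By Lemma \ref{lem-germ}, the terms involving $\Gamma$ and $\phi^2$ contribute $\lesssim\eta(W+\bar\kappa)\tau^\mu$ in $L^\infty$. The remaining term is $g(E_{us}-\tilde E_{us})+(g-\tilde g)\tilde E_{us}$. By Lemma \ref{lem-prod}(2) and Lemma \ref{lem-germ},
$$\langle g-\tilde g\rangle_{\tau/2}\lesssim\eta\big(d+|y_u-\yti_u|_{\tau/2}+|E_{us}-\tilde E_{us}|_{\tau/2}\big)\lesssim\eta(W+\bar\kappa).$$
Lemma \ref{lem-prod}(1) and Lemma \ref{lem-sew} now give $\|R_{ts}-\tilde R_{ts}\|_{-1}\lesssim\eta(W+\bar\kappa)\tau^\mu$. In particular $\bar\kappa\lesssim\eta(W+\bar\kappa)$, so that $\bar\kappa\lesssim W$ if $\eta$ is small. Hence $\|R_{ts}-\tilde R_{ts}\|_{-1}\lesssim\eta W\tau^\mu$, and \eqref{u2} follows from \eqref{phiy} and Lemma \ref{lem-duh}.
\end{proof}

We now return to $[0,T]$. From here on $d=\|\bx-\tilde\bx\|_\ga$, and
$$e_h(f)=\inf\big\{\sqrt h\,\|\nabla f_1\|+h\|\Delta f_2\|:\ f=f_1+f_2\big\}.$$

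\begin{corollary}\label{cor-scale}
For each $K$ there is $h_0(K)\in(0,1]$ with the following property. Let $h\le h_0(K)$, and let $y,\yti$ be solutions such that $\sqrt h\,\|\nabla y_r\|,\sqrt h\,\|\nabla\yti_r\|\le K$ on a compact interval $I\subset(0,T]$ of length at most $h$. Then, for $s<t$ in $I$ and with constants depending on $K$,
\begin{align}
\|\dha y_{ts}\|_{(h)}&\lesssim h^\ga,\label{s1}\\
\|\dha(y-\yti)_{ts}\|_{(h)}&\lesssim h^\ga\big(d+\sup\nolimits_I\|y_r-\yti_r\|_{(h)}\big),\label{s2}\\
\|\dha y_{ts}-X^i_{ts}\si_i(y_s)\|&\lesssim h^\ga\big(h^\ga+\sup\nolimits_Ie_h(y_r)\big).\label{s3}
\end{align}
Moreover, $\|R_{ts}\|_{-1}\le C_{K,h}\,\tau^\mu$.
\end{corollary}

\begin{proof}
Let $a=\min I$ and consider $(t,\xi)\mapsto y_{a+ht}(\sqrt h\,\xi)$. The new coefficients $\si_i(\sqrt h\,\xi,z)$ satisfy Hypothesis \ref{hyp-s} with the same constant, the new rough paths satisfy \eqref{small} with $\eta=h^\ga$, and $\|\cdot\|_{-1}$ is changed into an equivalent norm. By \eqref{h3}, $e\lesssim h^\ga+\sup_Ie_h(y_r)$. It remains to apply Proposition \ref{prop-unit}.
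\end{proof}

\subsection{Resolution of the differential system}

We first deal with the initial layer.

\begin{lemma}\label{lem-layer}
Let $t\le h_0(K)$, and let $y,\yti$ be solutions with $\sqrt r\,\|\nabla y_r\|,\sqrt r\,\|\nabla\yti_r\|\le K$ on $(0,t]$. Then, with constants depending on $K$,
\begin{align}
\|y_t-S_t\psi\|_{(t)}&\lesssim t^\ga,\label{l1}\\
\|y_t-\yti_t-S_t(\psi-\tilde\psi)\|_{(t)}&\lesssim t^\ga\big(d+\sup\nolimits_{r\le t}\|y_r-\yti_r\|_{(r)}\big).\label{l2}
\end{align}
\end{lemma}

\begin{proof}
Let $t_k=2^{-k}t$. By the initial condition, $y_t-S_t\psi=\sum_{k\ge0}S_{t-t_k}\dha y_{t_kt_{k+1}}$, with convergence in $L^\infty$. Apply \eqref{s1} on $[t_{k+1},t_k]$ with $h=t_{k+1}$. The term $k=0$ is $\lesssim t^\ga$ in the norm $\|\cdot\|_{(t)}$. For $k\ge1$ we have $\|S_{t-t_k}f\|_{(t)}\lesssim\|f\|$, so the $k$-th term is $\lesssim t_k^\ga$. Summing gives \eqref{l1}. In the same way, \eqref{s2} gives \eqref{l2}.
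\end{proof}

\begin{proposition}\label{prop-stab}
If $y,\yti$ are solutions on $[0,T]$ with $\cn[y],\cn[\yti]\le K$, then
$$\cn[y-\yti]\le C_{K,T}\big(\|\psi-\tilde\psi\|+\|\bx-\tilde\bx\|_\ga\big).$$
In particular, solutions are unique.
\end{proposition}

\begin{proof}
On an interval $[0,T']$ with $T'=T'(K)$ small, the supremum in \eqref{l2} can be absorbed, which gives the claim there. Restarting does not increase $\cn$, so we can restart at the successive multiples of $T'/2$. Every $t>T'$ lies in the second half of one of the resulting intervals, where the gradient is controlled.
\end{proof}

\begin{lemma}\label{lem-apriori}
For each $M\ge0$ there are $K(M)$ and $T_0(M)>0$ with the following property. If $\bx$ is regular and $\|\psi-c\|\le M$ for some constant $c\in\R^m$, then the classical solution satisfies, for $t\le T_0(M)$,
$$\|y_t-S_t\psi\|\le1,\qquad\sqrt t\,\|\nabla y_t\|\le K(M).$$
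\end{lemma}

\begin{proof}
We have $\sqrt t\,\|\nabla S_t\psi\|\le c_nM$. Set $K=c_nM+2$, and choose $T_0\le h_0(K)$ so that the bound in \eqref{l1} is at most $1$ for $t\le T_0$. The function $t\mapsto\sqrt t\,\|\nabla y_t\|$ is continuous for $t>0$ and smaller than $K$ near $0$. If it is at most $K$ on $(0,t]$, with $t\le T_0$, then it is at most $K-1$ at time $t$ by \eqref{l1}. It therefore never reaches $K$ on $(0,T_0]$, and both claims follow.
\end{proof}

\begin{proposition}\label{prop-exist}
Let $y^k$ be the classical solutions with initial condition $\psi$, driven by the paths $\bx^k$ of Lemma \ref{lem-approx}. Suppose that $\|\psi\|\le M$ and $\|y^k_t\|\le M$ for all $k$ and all $t\le T'$. Then $y^k$ converges in the norm $\cn$ to a solution $y$ on $[0,T']$, and $\cn[y]\le C_{M,T'}$.
\end{proposition}

\begin{proof}
Applying Lemma \ref{lem-apriori} from every starting time, we get $\cn[y^k]\le C_{M,T'}$. Proposition \ref{prop-stab}, with an exponent $\ga'$ slightly smaller than $\ga$, shows that $(y^k)$ is a Cauchy sequence for $\cn$. The bound \eqref{l1} passes to the limit $y$ and gives the initial condition. On $[a,T']$ with $a>0$, the gradients are uniformly bounded. By Corollary \ref{cor-scale}, there are $h$ and $C$ independent of $k$ such that $\|R^k_{ts}\|_{-1}\le C\tau^\mu$ on this interval whenever $\tau\le h$. This bound passes to the limit as well.
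\end{proof}

By Lemma \ref{lem-apriori}, the assumption of Proposition \ref{prop-exist} holds with $T'=T_0(\|\psi\|)\wedge T$ and $M=\|\psi\|+1$. Together with Proposition \ref{prop-stab}, this proves the local part of Theorem \ref{main}, including \eqref{lip}.

\section{Global solution}\label{sec-global}

By Propositions \ref{prop-stab} and \ref{prop-exist}, the rest of Theorem \ref{main} follows once we bound $\sup_{t\le T}\|y_t\|$ for classical solutions, in terms of $\|\psi\|$, $A$ and $T$ only.

\subsection{The scalar case}

Let $m=1$. We use the comparison argument of Esquivel and Schwarzfischer \cite{ES}. By Lemma \ref{lem-apriori} with $M=0$, a classical solution started from a constant stays within distance $1$ of it during a time $T_0(0)$, which does not depend on the constant. Comparing $y$ with the solutions started at time $a$ from $\pm\|y_a\|$, we get $\|y_t\|\le\|y_a\|+1$ for $a\le t\le a+T_0(0)$. Hence $\|y_t\|\le\|\psi\|+1+T/T_0(0)$ on $[0,T]$.

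\subsection{Systems}

Let $m$ be arbitrary and $\ga\ge1/4$. Decreasing $\ga$ slightly if it equals $1/2$, we may assume that $\ga<1/2$. Lemma \ref{lem-apriori} bounds $y$ on $[0,T_0]$ and $\nabla y$ at time $T_0$. It is then enough to iterate the following result, whose proof makes remark (c) of the introduction rigorous.

\begin{proposition}\label{prop-sys}
Let $1/4\le\ga<1/2$. There is $T_1\in(0,1]$ such that, for every solution $y$ and every interval $[a,b]\subset(0,T]$ of length at most $T_1$, the bound $\|y_a\|_{(1)}\le K_0$ implies $\sup_{[a,b]}\|y_t\|_{(1)}\le C(K_0)$. The time $T_1$ does not depend on $K_0$.
\end{proposition}

\begin{proof}
All times below lie in $[a,b]$, and implicit constants depend neither on $y$ nor on $K_0$ and $T_1$. Set
$$K=\max\Big\{h_0(1)^{-1/2},\ \sup_{[a,b]}\|\nabla y_t\|\Big\}\ge1,\qquad h=K^{-2}.$$
Corollary \ref{cor-scale} applies at every scale not exceeding $h$, with $1$ as the bound on the rescaled gradient. For $\tau\le h$, using \eqref{s1} at the scales $\tau$ and $h$, we obtain
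\begin{equation}\label{short}
\|\dha y_{ts}\|\le C_0\tau^\ga,\qquad\|\nabla\dha y_{ts}\|\lesssim h^{\ga-1/2}.
\end{equation}
Enlarge $C_0$ so that $\|X^i_{ts}\si_i(f)\|\le C_0\tau^\ga$ for all $f$ and all $\tau\le1$. Let $M\ge0$ be the smallest number such that
\begin{equation}\label{defM}
\|\dha y_{ts}\|\le C_0\tau^\ga+M\tau\qquad\text{for all }s<t .
\end{equation}
It is finite by \eqref{short}. Since $\ga<1/2$, there is $M_0=M_0(K_0)$ such that $K_0\sqrt\la\le\la^\ga+M_0\la$ for all $\la>0$. We set
$$\Omega(\la)=\la^\ga+(M+M_0)\la^{1-\ga/2}.$$

\noindent\emph{Step 1: Consequences of \eqref{defM}.} Fix $s$, and let $h_k=2^kh$ and $s_k=\max(a,s-h_k)$. Then $y_s=f+\sum_kg_k$, where the sum runs over the $k\ge0$ such that $h_k<s-a$, and
$$f=S_{s-a}y_a+\dha y_{ss_0},\qquad g_k=S_{h_k}\dha y_{s_ks_{k+1}} .$$
By \eqref{short}, \eqref{defM} and \eqref{h1},
$$\|\nabla f\|\lesssim K_0+h^{\ga-1/2},\qquad\|\nabla^jg_k\|\lesssim h_k^{-j/2}(h_k^\ga+Mh_k)\quad(j\le2).$$
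Summing over $k$ with $j=1$ gives
\begin{equation}\label{grad}
\|\nabla y_s\|\lesssim K_0+K^{1-2\ga}+M\sqrt{T_1}.
\end{equation}
With $j=2$ we get $e_h(y_s)\lesssim K_0\sqrt h+h^\ga+Mh(1+\log\frac1h)\lesssim\Omega(h)$. Similarly, if $h\le\la\le1$ and $\tau\le\la$,
$$\|(S_\tau-\mathrm{Id})y_s\|\lesssim K_0\sqrt\la+h^\ga+\sum_k\min\Big(1,\frac\la{h_k}\Big)(h_k^\ga+Mh_k)\lesssim\Omega(\la).$$
Combining this with \eqref{defM}, we have
\begin{equation}\label{incr}
\|y_t-y_s\|\lesssim\Omega(\la)\qquad\text{if }t-s\le\la\text{ and }h\le\la\le1 .
\end{equation}

\noindent\emph{Step 2: Sewing above the scale $h$.} Let $J_{ts}=\dha y_{ts}-X^i_{ts}\si_i(y_s)$ and $j(\la)=\sup_{t-s=\la}\|J_{ts}\|/\la$. For $h/2<\la\le h$, the bound \eqref{s3} and Step 1 give $j(\la)\lesssim h^{\ga-1}\Omega(h)$. By \eqref{Xprop},
$$J_{ts}=J_{tu}+S_{t-u}J_{us}+X^i_{tu}\big(\si_i(y_u)-\si_i(y_s)\big).$$
Taking for $u$ the midpoint and using \eqref{incr}, we find $j(\la)\le j(\la/2)+C\la^{\ga-1}\Omega(\la)$ for $\la>h$. Since $\la^{\ga-1}\Omega(\la)=\la^{2\ga-1}+(M+M_0)\la^{\ga/2}$, summation over dyadic scales yields
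$$j(\la)\lesssim h^{2\ga-1}+(M+M_0)T_1^{\ga/2}\qquad(h<\la\le b-a).$$
For $\tau>h$ we have $\|\dha y_{ts}\|\le C_0\tau^\ga+j(\tau)\tau$, and for $\tau\le h$ we have \eqref{short}. By the minimality of $M$,
$$M\lesssim K^{2-4\ga}+(M+M_0)T_1^{\ga/2}.$$

\noindent\emph{Step 3: Conclusion.} As $\ga\ge1/4$, we have $K^{2-4\ga}\le K$. For small $T_1$ we thus get $M\lesssim K+M_0$, and \eqref{grad} becomes
$$K\lesssim1+K_0+K^{1-2\ga}+\sqrt{T_1}\,(K+M_0).$$
If $T_1$ is small enough, this bounds $K$, and then $M$, in terms of $K_0$. Finally, $\|y_t\|\le K_0+C_0+M$ by \eqref{defM}.
\end{proof}

The proof of Theorem \ref{main} is complete.

\section{Optimality of the thresholds}\label{sec-opt}

In this section all functions depend on the first space coordinate only, so we may take $n=1$.

\subsection{Spatial regularity}

\begin{proof}[Proof of Theorem \ref{thm-beta}]
Let $\chi\in C_c^\infty(\R)$ satisfy $\chi(z)=z$ on $[1/2,2]$, and set
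$$g(\xi)=\sum_{j\ge1}2^{-j\beta}\cos(2^j\xi),\qquad x^J_t=J^{-1/4}\sum_{j=J+1}^{2J}4^{-j\ga}\sin(4^jt).$$
These are lacunary series, so $g\in C^\beta_b$ and the $\ga$-H\"older norm of $x^J$ is $O(J^{-1/4})$. The canonical lift of $x^J$ consists of the powers $(x^J_t-x^J_s)^k/k!$, and hence tends to $0$. The solution $y^J$ is $2\pi$-periodic in $\xi$, and it is $C^1$ in time and $C^2$ in space by the Schauder estimates.

Fix $T$, and suppose that $y^J$ takes its values in $[1/2,2]$ on $[0,T]$. We show that $J$ is bounded, which proves the theorem. The function $v=\log y^J$ solves
$$\partial_tv=\partial_\xi^2v+(\partial_\xi v)^2+g\,\dot x^J,\qquad v_0=0 .$$
Since $g$ has mean zero,
\begin{equation}\label{energy}
\int_0^T\!\!\int_0^{2\pi}(\partial_\xi v)^2\,d\xi\,dt=\int_0^{2\pi}v_T\,d\xi\le2\pi .
\end{equation}
The coefficient $a_j(t)=\int_0^{2\pi}v_t(\xi)\cos(2^j\xi)\,d\xi$ therefore satisfies
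$$\dot a_j+4^ja_j=F_j+\pi2^{-j\beta}\dot x^J,\qquad\|F_j\|_{L^1(0,T)}\le2\pi .$$
Fix $\varphi\in C_c^\infty(0,T)$ with integral $1$, and test this equation against $\varphi(t)\cos(4^jt)$, where $J<j\le2J$. One integration by parts shows that $\int\varphi(t)\cos(4^it)\cos(4^jt)\,dt$ is $O(4^{-i})$ if $i\ne j$, and $\frac12+O(4^{-j})$ if $i=j$. Because $2-2\ga-\beta=1$, the noise term contributes $\frac\pi2J^{-1/4}2^j+O(1)$. The term $F_j$ contributes $O(1)$, and the left-hand side is $O(4^j\|a_j\|_{L^2(0,T)})$. For large $J$ we deduce that $2^j\|a_j\|_{L^2(0,T)}\ge cJ^{-1/4}$, with $c>0$ independent of $j$ and $J$. By Bessel's inequality and \eqref{energy},
$$c^2J^{1/2}\le\sum_{j=J+1}^{2J}4^j\|a_j\|^2_{L^2(0,T)}\le2\pi^2 .\qedhere$$
\end{proof}

\subsection{Blow-up below the exponent $1/4$}

We now prove Theorem \ref{thm-blow}. It suffices to treat $m=2$, since further components can be kept equal to zero. We identify $\R^2$ with $\C$.

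The solution will stay close to a circle $Ke^{i\xi}$. When $K\approx q$, a vector field which oscillates $q$ times around this circle has bounded derivatives. It creates an outward drift of order $q^{2-4\ga}$, which beats the inward drift $K$ due to the Laplacian. We use it to double the radius, then restore an exact circle by means of one more vector field, and start again with $2q$.

\smallskip

Let $\chi$ be smooth, supported in $(0.6,2.4)$ and equal to $1$ on $[0.8,2.2]$. For $j\in\{0,1,2\}$ and $p\in\{0,1\}$, set $P_j(r)=\sin(r+j\pi/3)$ and
$$\si_{j,p}(re^{i\vartheta})=\sum_{k\ge0,\ k\equiv p\ (\mathrm{mod}\ 2)}\chi(2^{-k}r)\cos(2^k\vartheta)\,P_j(r)\,e^{i\vartheta}.$$
The terms of this sum have disjoint supports, and $r$ is comparable to $2^k$ on the $k$-th one. Hence these six vector fields belong to $C_b^\infty$. As $P_jP_j'(r)=\frac12\sin(2r+2j\pi/3)$,
\begin{equation}\label{choice}
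\max_jP_j(r)P_j'(r)\ge1/4\qquad\text{for every }r .
\end{equation}
The seventh vector field $\si_*$ will be built along the way. The path $x$ will be a succession of loops based at $0$, each of them contained in one coordinate axis, so that at most one vector field acts at any time.

We proceed in stages $k\ge k_0$, where $k_0$ is large. During stage $k$ we write
$$q=2^k,\qquad\al=q^{-2\ga},\qquad\Lambda=(\log q)^2 .$$
Since $\ga<1/4$, we have $\Lambda/q=o(\al^2)$. Constants below are independent of $k$. The stage starts from $y=Ke^{i\xi}$ with $0.9q\le K\le2q$, and we take $\psi(\xi)=2^{k_0}e^{i\xi}$.

\smallskip\noindent\emph{Step 1: One cycle.} Reset the time to $0$ and write $y_t(\xi)=e^{i\xi}\Theta(q^2t,q\xi)$. Drive the field $\si_{j,p}$, where $p\equiv k$, by the path $b(q^2t)$. As long as $0.8q\le|\Theta|\le2.2q$, the equation reads, in the rescaled variables,
\begin{equation}\label{Theta}
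\partial_t\Theta=\cl\Theta+F(\xi,\Theta)\,\dot b,\qquad\cl=(\partial_\xi+i/q)^2,
\end{equation}
where
$$F(\xi,\Theta)=\chi(|\Theta|/q)\cos(\xi+q\arg\Theta)\,P_j(|\Theta|)\,\Theta/|\Theta| .$$
The function $F$ is bounded and Lipschitz in $\Theta$, uniformly in $q$. Equation \eqref{Theta} preserves $2\pi$-periodicity and the symmetry $\Theta(-\xi)=\overline{\Theta(\xi)}$, under which the mean of $\Theta$ is real. The semigroup $e^{t\cl}=e^{-i\xi/q}S_te^{i\xi/q}$ is a contraction of $L^\infty$. It multiplies $e^{il\xi}$ by $e^{-(l+1/q)^2t}$, so its norm on periodic functions of mean zero is $O(e^{-t/2})$.

Suppose that $\Theta(0)$ is periodic and symmetric, and that
\begin{equation}\label{state}
\Theta(0)=K+Z,\qquad0.9q\le K\le2q,\qquad\int_0^{2\pi}Z\,d\xi=0,\qquad\|Z\|\le\al^2 .
\end{equation}
Choose $j$ such that $P=P_j$ satisfies $P(K)P'(K)\ge1/4$, which is possible by \eqref{choice}. A \emph{cycle} consists in taking $b(t)=\al\sin t$ on $[0,2\pi]$, and then $b=0$ during a time $\Lambda$.

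We have $\cl K=-K/q^2=O(\al^2)$. On $[0,2\pi]$, Duhamel's formula first gives $\Theta-K=O(\al)$. In particular $\Theta$ stays in the region where \eqref{Theta} is valid, and $F(\xi,\Theta)=P(K)\cos\xi+O(\al)$. Since $e^{t\cl}\cos\xi=e^{-t}\cos\xi+O(1/q)$, a second use of Duhamel's formula gives
$$\Theta(t,\xi)=K+P(K)\zeta(t)\cos\xi+O(\al^2),\qquad\text{where }\dot\zeta+\zeta=\dot b,\ \ \zeta(0)=0 .$$
The main part of this expression is real and positive, so
$$F(\xi,\Theta)=P(K)\cos\xi+P(K)P'(K)\zeta(t)\cos^2\xi+O(\al^2).$$
We now average \eqref{Theta} in $\xi$ and integrate over the cycle. The final mean $K'$ satisfies
$$K'-K=\frac12P(K)P'(K)\int_0^{2\pi}\zeta\,\dot b\,dt+O\big(\al^3+\Lambda/q\big).$$
Moreover,
$$\int_0^{2\pi}\zeta\,\dot b\,dt=\frac12\zeta(2\pi)^2+\int_0^{2\pi}\zeta^2\,dt=c\,\al^2$$
for an absolute constant $c>0$. Hence $c\al^2/16\le K'-K\le1$ for large $q$. At the end of the cycle, the part of $\Theta$ with mean zero is $O(\al e^{-\Lambda/2})$, which is at most $\al^2$.

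\smallskip\noindent\emph{Step 2: Doubling the radius.} By Step 1, the conditions \eqref{state} are reproduced from one cycle to the next as long as the mean does not exceed $2q$. After $O(q\al^{-2})$ cycles we thus reach
$$y(\xi)=Ke^{i\xi}+Y_0(\xi),\qquad2q<K\le2q+1,$$
where $Y_0(\xi)=e^{i\xi}Z(q\xi)$ is bounded by $1$ and only contains the frequencies $1+lq$ with $l\ne0$. In the original variables, this takes a time
\begin{equation}\label{duration}
O\big(q\al^{-2}\cdot\Lambda q^{-2}\big)=O\big(q^{4\ga-1}(\log q)^2\big).
\end{equation}

\noindent\emph{Step 3: Restoring the circle.} We go back to the original variables and reset the time to $0$. Let $Y_t=S_tY_0$, and let $\varkappa$ be a fixed smooth function equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. For $0\le t\le5/q$, define
$$y_t(\xi)=Ke^{-t+i\xi}+\varkappa(qt)Y_t(\xi),\qquad f(t,\xi)=(\partial_t-\partial_\xi^2)y_t(\xi)=q\varkappa'(qt)Y_t(\xi).$$
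For $t\ge1/q$, the Fourier coefficient of $Y_t$ at frequency $1+lq$ is at most $e^{-l^2q/4}$. On the strip $[1/q,5/q]\times\R$, the functions $\varkappa(qt)Y_t$ and $f$ are therefore $O(1/q)$ in every $C^l$ norm, and so is $\log(y_t(\xi)/K)+t-i\xi$.

A $C^1$-small perturbation of an isometry is injective on a convex set, and here the perturbation is $2\pi$-periodic in $\xi$. It follows that $H(t,\xi)=y_t(\xi)$ is a diffeomorphism from $(1/q,5/q)\times(\R/2\pi\mathbb Z)$ onto an open subset of the annulus
$$\mathcal A_k=\{2q-11\le|z|\le2q+2\}.$$
Each derivative of $H^{-1}$ is bounded uniformly in $k$. Define $\si_*=f\circ H^{-1}$ on the image of $H$, and $\si_*=0$ on the rest of $\mathcal A_k$. Since $f$ vanishes unless $2/q\le t\le3/q$, this function is smooth and compactly supported inside $\mathcal A_k$, and each of its derivatives is bounded uniformly in $k$.

Drive $\si_*$ by the loop $x^*$ whose speed is $0$ on $[0,1/q]$, $1$ on $[1/q,3/q]$ and $-1$ on $[3/q,5/q]$. Then $\si_*(y_t)\dot x^*_t=f(t,\cdot)$ for almost every $t$, so $y$ solves \eqref{eq}. At time $5/q$ we have $y=Ke^{-5/q}e^{i\xi}$, with $2q-10\le Ke^{-5/q}\le2q+1$. This is an admissible starting point for stage $k+1$.

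\smallskip\noindent\emph{Step 4: Conclusion.} The annuli $\mathcal A_k$, $k\ge k_0$, are disjoint. Setting $\si_*=0$ outside their union, we obtain an element of $C_b^\infty$. This field only acts in Step 3, while $y$ lies in the annulus of the current stage, so the definition is not circular. By \eqref{duration} and $\ga<1/4$, the durations of the stages have a finite sum $T^*$, and $T^*<T$ if $k_0$ is large. During stage $k$ we have $\|y_t\|\ge0.8\cdot2^k$, so $\|y_t\|\to\infty$ as $t\uparrow T^*$.

It remains to check that $x$, extended by $0$ after $T^*$, carries a $\ga$-H\"older rough path. In the tensor algebra truncated at order $L$, set
$$\bx_{ts}=\exp(-x_s)\otimes\exp(x_t).$$
This family satisfies Chen's relation and the shuffle relations. On $[0,T^*)$ it is the canonical lift of $x$, because each loop lies in a line and hence has trivial signature. If $s$ and $t$ belong to the same loop, then $\bx_{ts}=\exp(x_t-x_s)$. For a loop of Step 1 we have $|x_t-x_s|\le\min(2\al,\al q^2\tau)\le2\tau^\ga$, and for a loop of Step 3 we have $|x_t-x_s|\le\tau\le\tau^\ga$. If $s$ and $t$ do not belong to the same loop, each of them is either a zero of $x$ or within distance $\tau$ of an endpoint of its own loop. Then $|x_s|+|x_t|\le4\tau^\ga$. In both cases $|x^w_{ts}|\le C\tau^{|w|\ga}$, and Hypothesis \ref{hyp-x} holds.

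On each interval $[0,T']$ with $T'<T^*$, the path $\bx$ is regular and $y$ is the classical solution. By Proposition \ref{prop-stab} it is the only solution. This proves Theorem \ref{thm-blow}.\qed

\section{Application}\label{sec-app}

Let $B$ be an $N$-dimensional fractional Brownian motion with Hurst index $H\in(1/4,1/2]$. For every $\ga<H$, the canonical lifts of its dyadic piecewise linear approximations converge in probability, in the norm $\|\cdot\|_\ga$, to a weakly geometric rough path $\mathbf B$; see \cite{CQ} and \cite[Chapter 15]{FV}. Applying Theorem \ref{main} with $\ga$ close to $H$, we obtain the following result.

\begin{corollary}
Let $m\ge1$ and $\psi\in L^\infty(\R^n;\R^m)$, and assume Hypothesis \ref{hyp-s} with $H$ in place of $\ga$. Then, almost surely, the system \eqref{eq} driven by $\mathbf B$ has a unique solution on every interval $[0,T]$. It is the limit in probability, for the norm $\cn$, of the classical solutions driven by the dyadic approximations of $B$.
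\end{corollary}

\begin{remark}
The range of Hurst indices in which this natural lift exists is thus contained in the range where systems cannot explode. For $H\le1/4$, weakly geometric lifts of $B$ still exist \cite{LV}, and Theorem \ref{main} gives a global solution of the scalar equation for each of them. The path in Theorem \ref{thm-blow} is deterministic and built for the purpose. We do not know whether explosion can occur with positive probability for such fractional noises.
\end{remark}

\end{document}
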